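\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Ep}{\mathbb{E}_p}
\newcommand{\tE}{\widetilde E}
\newcommand{\va}{\textup{Var}}

\begin{document}

\title[Law of large numbers for random walk and percolation]{An elementary proof of the law of large numbers for unions of random walk and percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run a simple random walk on a vertex-transitive graph carrying an independent subcritical Bernoulli percolation.
Okamura proved that the total volume of the clusters visited in $n$ steps, divided by $n$, converges to an explicit constant, almost surely and in every $L^q$ with $q$ finite.
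We give a short and self-contained proof of this theorem.
It rests on one observation: the volume collected in two consecutive periods of time is stochastically smaller than it would be if the two periods were independent.
No ergodic theorem, mixing property or heat kernel bound is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Let the edges of an infinite graph be open independently with probability $p$, and let a simple random walk move on the whole graph, ignoring the states of the edges.
Whenever the walk visits a vertex, it collects the open cluster of that vertex.
How many vertices has it collected by time $n$?
This number, denoted by $U_n$, was introduced by Okamura \cite{O}.
For $p = 0$ it is the range of the walk.
For $p > 0$ the volumes of the clusters met in disjoint periods of time are dependent, because they are read from the same configuration.

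The main theorem of \cite{O} is a strong law of large numbers for $U_n$.
It is proved there by showing that the dependence fades when the periods are far apart.
Here we prove it without estimating the dependence at all.
It is enough to know its direction: clusters already collected can only obstruct the growth of new ones.

\subsection{Framework and Notation}

Throughout, $G$ is an infinite, connected, locally finite, vertex-transitive simple graph, and $o$ is a fixed vertex.
We use the letter $G$ for the vertex set too.
The graph distance is $d$, and $B(x,r)$ is the closed ball of radius $r$ around $x$.

We write $P^x$ for the law of the simple random walk $(S_n)_{n \ge 0}$ with $S_0 = x$, and put
\[ S[m,n] := \{S_m, \dots, S_n\}, \qquad T_A := \inf\{n \ge 1 : S_n \in A\} \in [1, +\infty]. \]
We write $\Pp$ and $\Ep$ for the law and the expectation of Bernoulli bond percolation, and $C_x$ for the vertex set of the open cluster of $x$.
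The critical probability is
\[ p_T(G) := \inf\{ p \in [0,1] : \Ep[|C_o|] = +\infty \}. \]
We always take $p < p_T(G)$, so that $\Ep[|C_o|] < +\infty$.

For $A, H \subset G$, let $C(A) := \bigcup_{x \in A} C_x$, and let $C^H(A)$ be the set of vertices joined to $A$ by an open path, possibly of length zero, all of whose vertices lie in $H$.
Thus $C^H(A) \subset C(A)$, and $C^H(A)$ depends only on the edges with both endpoints in $H$.

The joint law of the walk and the percolation is $\widetilde P^{x} := P^x \otimes \Pp$, with expectation $\tE^x$.
We abbreviate $\tE^o$ to $\tE$, and $\va$ is the corresponding variance.

\begin{Def}[Volume of the union]
For $n \ge 0$, let $U_n := |C(S[0,n])|$.
For $n \ge 1$, let $V_n := U_{n-1}$ be the volume collected from the first $n$ positions of the walk, and let $Z_n := V_n / n$.
\end{Def}

\subsection{Result for vertex-transitive graphs}

\begin{Thm}[Law of large numbers; {\cite[Theorem 1.3]{O}}]\label{main}
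Let $p < p_T(G)$ and
\[ c_p := \Ep\left[ |C_o| \, P^o(T_{C_o} = +\infty) \right]. \]
Then $U_n / n$ converges to $c_p$ as $n \to \infty$, both $\widetilde P^o$-almost surely and in $L^q(\widetilde P^o)$ for every $1 \le q < +\infty$.
\end{Thm}

The case of $p=0$ on $\Z^d$ is due to Dvoretzky and Erd\H{o}s \cite{DE}, who used second moments.
The only earlier proof of the general case known to us is that of \cite[Section 2]{O}.
It applies Liggett's subadditive ergodic theorem \cite{Li}.
To see that the limit is constant, it establishes a mixing lemma, which in turn uses a heat kernel bound.
The moments of $|C_o|$ are taken from Antunovi\'c and Veseli\'c \cite{AV}.

We replace the ergodic theorem, the mixing lemma and the heat kernel bound by the inequality
\begin{equation}\label{key}
\va(Z_n) \le 2\left( \tE[Z_n^2] - \tE[Z_{2n}^2] \right),
\end{equation}
which comes from conditioning on the set collected before time $n$.
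The right hand side telescopes along $n = m, 2m, 4m, \dots$, and the monotonicity of $V_n$ fills in the remaining times.

The tools are classical.
The telescoping and interpolation argument is that of the Kesten--Hammersley lemma on superconvolutive sequences \cite{K73, H74}, and we give it in full.
Conditioning on an explored set is a standard device in percolation, going back to Hammersley \cite{H57}.
The computation of the mean and the passage to $L^q$ follow \cite{O}.
Our contribution is to notice that $V_n$, in spite of its dependence, satisfies the comparison with an independent sum that Kesten's argument requires (Lemma \ref{dom}).

\subsection{Organization of paper}

Theorem \ref{main} is proved in Section 2.
Like the proof in \cite{O}, ours uses the classical fact that $|C_o|$ has finite moments of all orders.
The Appendix contains a short proof of this fact, so that none of the cited results is needed.

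\section{Law of large numbers}

We begin by identifying the limit.

\begin{Prop}[Growth of mean]\label{mean}
$\tE[Z_n] \to c_p$ as $n \to \infty$.
\end{Prop}

\begin{proof}
Counting each cluster at the last time before $n$ at which the walk is in it gives
\[ V_n = \sum_{i=0}^{n-1} |C_{S_i}| \, 1_{\{ S_j \notin C_{S_i} \text{ for all } i < j < n \}}. \]
Apply the Markov property at time $i$ with the configuration fixed, and then average over the configuration.
By transitivity,
\[ \tE[V_n] = \sum_{k=0}^{n-1} \Ep\left[ |C_o| \, P^o(T_{C_o} > k) \right]. \]
The $k$-th term tends to $c_p$ by dominated convergence.
\end{proof}

The next lemma is the main step.

\begin{Lem}\label{dom}
Let $V_n'$ be an independent copy of $V_n$.
For every non-decreasing $f : [0,\infty) \to [0,\infty)$,
\[ \tE[f(V_{2n})] \le \tE[f(V_n + V_n')]. \]
\end{Lem}

\begin{proof}
For a vertex $x$ and a finite set $K \subset G$, consider the event
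\[ F := \{ S_n = x, \ C(S[0,n-1]) = K \}. \]
Clusters are almost surely finite, so those of these events which have positive probability partition the sample space up to a null set.
On $F$ no open edge leaves $K$, and therefore
\[ V_n = |K|, \qquad V_{2n} = |K| + \left| C^{G \setminus K}(S[n,2n-1]) \right|. \]
The event $F$ is determined by $S_0, \dots, S_n$ and the edges with an endpoint in $K$.
Hence, given $F$, the process $(S_{n+j})_{j \ge 0}$ is a simple random walk from $x$, and the edges inside $G \setminus K$ form a Bernoulli percolation independent of it.
Consequently,
\[ \tE[f(V_{2n}) \mid F] = \tE^x\left[ f\left( |K| + \left| C^{G \setminus K}(S[0,n-1]) \right| \right) \right] \le \tE^x\left[ f(|K| + V_n) \right]. \]
By transitivity, the last expression equals $\tE[f(V_n + V_n') \mid F]$.
Now average over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $V_n \le \sum_{i=0}^{n-1} |C_{S_i}|$, and each summand has the law of $|C_o|$.
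By Minkowski's inequality and Lemma \ref{moment},
\begin{equation}\label{bounded}
\sup_{n \ge 1} \tE[Z_n^q] \le \Ep[|C_o|^q] < +\infty, \qquad 1 \le q < +\infty.
\end{equation}

Lemma \ref{dom} with $f(t) = (t/(2n))^2$ gives
\[ \tE[Z_{2n}^2] \le \frac12 \tE[Z_n^2] + \frac12 \tE[Z_n]^2 = \tE[Z_n^2] - \frac12 \va(Z_n), \]
which is \eqref{key}.
Summing it over $n = 2^k m$, we obtain
\[ \tE\left[ \sum_{k \ge 0} \left( Z_{2^k m} - \tE[Z_{2^k m}] \right)^2 \right] \le 2 \tE[Z_m^2] < +\infty. \]
So the terms of this series tend to zero almost surely.
By Proposition \ref{mean}, with probability one,
\begin{equation}\label{subseq}
\lim_{k \to \infty} Z_{2^k m} = c_p \quad \text{for every integer } m \ge 1.
\end{equation}

Fix an integer $M \ge 1$.
Every $n \ge M$ satisfies $2^k m \le n < 2^k(m+1)$ for some integers $k \ge 0$ and $M \le m < 2M$.
Since $V_n$ is non-decreasing,
\[ \frac{M}{M+1} \, Z_{2^k m} \le Z_n \le \frac{M+1}{M} \, Z_{2^k(m+1)}. \]
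As $n \to \infty$, we have $k \to \infty$, while $m$ stays in a finite set.
Using \eqref{subseq} and then letting $M \to \infty$, we see that $Z_n \to c_p$ almost surely.

Thus $U_n / n = (1 + 1/n) Z_{n+1}$ converges to $c_p$ almost surely.
By \eqref{bounded} this sequence is bounded in $L^{2q}$, so it also converges in $L^q$.
\end{proof}

\begin{Rem}
Since $U_n \ge |C_o|$, the $L^q$ statement cannot hold without the higher moments of $|C_o|$.
For the almost sure statement they are only a convenience.
Indeed, Lemma \ref{dom} with $f(t) = t/(2n) + e^{-t/(2n)}$ gives
\[ \va\left(e^{-Z_n/2}\right) \le \tE\left[Z_n + e^{-Z_n}\right] - \tE\left[Z_{2n} + e^{-Z_{2n}}\right]. \]
Let $a_n := -2 \log \tE[e^{-Z_n/2}]$, which lies in $[0, \Ep[|C_o|]]$ by Jensen's inequality.
Telescoping along $n = 2^k m$ shows that $e^{-Z_n/2} - e^{-a_n/2} \to 0$, and hence $Z_n - a_n \to 0$, almost surely.
The $Z_n$ are uniformly integrable, being dominated by averages of variables with the law of $|C_o|$.
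So $\tE[Z_n] - a_n \to 0$ along the same sequence, and \eqref{subseq} follows from $\Ep[|C_o|] < +\infty$ alone.
\end{Rem}

\appendix

\section{Moments of the cluster size}

The following lemma is due to Kesten \cite{K81} for Euclidean lattices and to Aizenman and Newman \cite[Proposition 5.1]{AN} in general; see also \cite{AV, V}.
The proof below is Hammersley's comparison with a subcritical branching process \cite{H57}, written as an induction.
Related comparisons appear in \cite{DT} and, for cluster volumes in loop percolation, in \cite[Section 5.4]{CS}.

\begin{Lem}\label{moment}
If $\Ep[|C_o|] < +\infty$, then $\Ep[e^{\theta |C_o|}] < +\infty$ for some $\theta > 0$.
\end{Lem}

\begin{proof}
Since $\Ep[|C_o|]$ is finite, we can choose an integer $r \ge 0$ such that
\[ W_x := \left| \{ y \in C_x : d(x,y) = r+1 \} \right| \]
has mean less than $1/2$.
This variable is bounded, and its law does not depend on $x$.
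The function $s \mapsto \Ep[e^{s(W_x - 1/2)}]$ has negative derivative at $0$, so there is $s > 0$ with
\begin{equation}\label{choice}
\Ep\left[ e^{s(W_x - 1/2)} \right] \le 1.
\end{equation}
Put $\theta := s / (2|B(o,r)|)$.
We claim that
\begin{equation}\label{claim}
\Ep\left[ e^{\theta |C^H(A)|} \right] \le e^{s|A|} \quad \text{for all finite } H, A \subset G.
\end{equation}
The lemma follows by taking $A = \{o\}$ and letting $H$ increase to $G$.

We prove \eqref{claim} by induction on $|H|$, for all $A$ at once.
If $A \cap H = \emptyset$, in particular if $H = \emptyset$, the left hand side is $1$.
Otherwise fix $x \in A \cap H$.
Let $K := C^{H \cap B(x,r)}(\{x\})$, and let $N$ be the set of vertices of $H \setminus K$ joined to $K$ by an open edge.
Then $x \in K$ and $\theta |K| \le s/2$.
A vertex of $N$ cannot lie in $B(x,r)$, since it would then belong to $K$.
So it is at distance $r+1$ from $x$, and $|N| \le W_x$.

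An open path in $H$ from $A$ to a vertex outside $K$ either avoids $K$, or steps into $N$ just after its last visit to $K$.
Therefore
\[ C^H(A) \subset K \cup C^{H \setminus K}\left( (A \setminus \{x\}) \cup N \right). \]
Conditioning on the value of $(K,N)$ affects only the edges with an endpoint in $K$.
We may thus apply the induction hypothesis to $H \setminus K$, and obtain
\[ \Ep\left[ e^{\theta |C^H(A)|} \,\middle|\, K, N \right] \le e^{s/2} \, e^{s(|A| - 1 + |N|)} = e^{s|A|} \, e^{s(|N| - 1/2)}. \]
Taking expectations and using $|N| \le W_x$ and \eqref{choice} proves \eqref{claim}.
\end{proof}

\end{document}
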